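\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathsf{G}}

\begin{document}

\title[Strong asymptotics of Cauchy biorthogonal polynomials]{A short proof of the strong asymptotics of Cauchy biorthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez Ricardo and L\'opez Lagomasino found the strong asymptotics of Cauchy biorthogonal polynomials for two Szeg\H{o} measures on disjoint compact intervals. We prove their theorem, with the same hypotheses, from Szeg\H{o}'s extremal theorem on the unit circle and the maximum principle. Each biorthogonal polynomial has a companion, and each of the two is orthogonal for a varying measure with the other in its denominator. Szeg\H{o}'s formula holds however these denominators behave, and it shows that the oscillation of the logarithmic error is at most half of itself plus $o(1)$. Neither Brouwer's theorem nor weighted polynomial approximation is needed.
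\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cauchy biorthogonal polynomials}
Consider two disjoint compact intervals $\Delta_1,\Delta_2\subset\R$ and finite positive Borel measures $\sigma_1,\sigma_2$ on them, each with infinite support. The Cauchy biorthogonal polynomials are the monic polynomials $P_n,Q_n$ of degree $n$, with real coefficients, determined by
\begin{equation}\label{biort}
\iint\frac{P_m(x)Q_n(y)}{x-y}\,d\sigma_1(x)\,d\sigma_2(y)=c_n\delta_{m,n},\qquad c_n\neq0 .
\end{equation}
They are due to Bertola, Gekhtman and Szmigielski \cite{BGS10}, who were led to them by the Degasperis--Procesi equation and by a two-matrix model. A Riemann--Hilbert analysis for the weights of that model was carried out in \cite{BGS13}. Logarithmic and ratio asymptotics on compact intervals were obtained in \cite{FLM}.

We are concerned with measures in the Szeg\H{o} class. For an interval $\Delta=[a,b]$ put
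\[
\Omega=\overline{\C}\setminus\Delta,\qquad \rho(x)=\sqrt{|x-a|\,|x-b|}\quad(x\in\R),\qquad d\omega(x)=\frac{dx}{\pi\rho(x)}\quad(x\in\Delta).
\]
Let $\Psi$ map $\Omega$ conformally onto the exterior of the unit disk, with $\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$. A finite positive measure $\sigma$ on $\Delta$ belongs to $\mathcal S(\Delta)$ if the density $\sigma'$ of its absolutely continuous part satisfies
\[
\int\ln\sigma'\,d\omega>-\infty .
\]
The singular part is arbitrary. Objects attached to $\Delta_k$ carry the subscript $k$, and \emph{throughout the paper $k\in\{1,2\}$ and $j=3-k$}.

Write $V_\lambda(z)=-\int\ln|z-x|\,d\lambda(x)$. Let the probability measures $\lambda_k$ on $\Delta_k$ and the constants $\gamma_k$ solve the vector equilibrium problem
\begin{equation}\label{equil}
V_{\lambda_k}-\tfrac12V_{\lambda_j}\equiv\gamma_k\quad\text{on }\Delta_k,\qquad k=1,2,
\end{equation}
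and set $\Phi_k(z)=\exp\int\ln(z-x)\,d\lambda_k(x)$ (see Subsection \ref{sec:comp}). Given weights $\mathbf w=(w_1,w_2)$ with $\ln w_k\in L^1(\omega_k)$, there is a unique pair of Szeg\H{o} functions $\G_k$ in $\Omega_k$ with
\[
|\G_k|^2=\G_j/w_k\quad\text{a.e. on }\Delta_k,\qquad k=1,2 .
\]
It is the fixed point of the operator $T_{\mathbf w}$ of Subsection \ref{sec:T}. The relevant weights are
\begin{equation}\label{weights}
\mathbf w_P=\Bigl(\rho_1\sigma_1',\ \frac{\rho_2\sigma_2'}{\rho_1}\Bigr),\qquad
\mathbf w_Q=\Bigl(\frac{\rho_1\sigma_1'}{\rho_2},\ \rho_2\sigma_2'\Bigr).
\end{equation}
Our purpose is to give a short proof of the following result of Gonz\'alez Ricardo and L\'opez Lagomasino \cite[Theorem 1.1]{GL1}.

\begin{theorem}\label{main}
Suppose that $\sigma_k\in\mathcal S(\Delta_k)$, $k=1,2$. Denote by $(\G_1^*,\G_2^*)$ and $(\G_1,\G_2)$ the fixed points of $T_{\mathbf w_P}$ and $T_{\mathbf w_Q}$. Then
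\[
\lim_n\frac{P_n(z)}{\Phi_1^n(z)}=\frac{\G_1^*(z)}{\G_1^*(\infty)},\qquad
\lim_n\frac{Q_n(z)}{\Phi_2^n(z)}=\frac{\G_2(z)}{\G_2(\infty)},
\]
uniformly on compact subsets of $\Omega_1$ and $\Omega_2$, respectively.
\end{theorem}

The proof in \cite{GL1} adapts a method of Aptekarev \cite{Apt}. For each $n$, the polynomial $Q_n$ and a companion are shown to be the only fixed point of a continuous nonlinear map on pairs of polynomials. Polynomials with prescribed asymptotics are constructed using Totik's approximation theorems \cite{Totik} and estimates for the densities of $\lambda_1,\lambda_2$. Brouwer's theorem then places the fixed point near the expected limit. The same scheme underlies the extension to any number of measures in \cite{GL2}, and a version of it gives relative asymptotics in \cite{LL}. We know of no proof of Theorem \ref{main} by other means. The proof below uses none of these steps.

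\subsection{Orthogonal polynomials with varying measures}
We need one result on ordinary orthogonal polynomials. In it, $\G(w,\cdot)$ is the Szeg\H{o} function \eqref{szegofun} of a weight $w$ on $\Delta$, whose boundary values satisfy $|\G(w,\cdot)|^2=1/w$.

\begin{theorem}\label{varying}
Let $\sigma\in\mathcal S(\Delta)$, and let the positive continuous functions $h_n$ converge uniformly on $\Delta$ to a positive function $h$. Let $W_n$ be any real polynomial of degree $n$ with all its zeros in $\R\setminus\Delta$. Denote by $l_n$ the orthonormal polynomial of degree $n$, with positive leading coefficient, for the measure $h_n\,d\sigma/|W_n|$. Then
\begin{equation}\label{strong}
\lim_n\frac{l_n(z)}{\Psi^n(z)\,\G(\rho h\sigma'/|W_n|,z)}=\frac1{\sqrt{2\pi}},
\end{equation}
uniformly on compact subsets of $\Omega$. Moreover, in the weak star topology,
\begin{equation}\label{weak}
\frac{l_n^2\,h_n\,d\sigma}{|W_n|}\longrightarrow d\omega .
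\end{equation}
\end{theorem}

What matters is that nothing is assumed about the asymptotic behavior of $W_n$. The statement is not new: it is contained in results of de la Calle Ysern and L\'opez Lagomasino \cite{CL98,CL99}, and further versions of \eqref{strong} are in \cite{Stahl,DY}. Those papers allow $\deg W_n\le 2n$ and more general measures. The case above has a short direct proof, which we give in full. It combines the classical Bernstein--Szeg\H{o} polynomials with an $L^2$ comparison in the manner of Szeg\H{o} \cite[Chapter XII]{Szego} and Widom \cite{Widom}.

\subsection{Outline of the paper}
Theorem \ref{varying} is proved in Section 2 and Theorem \ref{main} in Section 3. As in \cite{FLM,GL1}, we attach to $Q_{n,2}=Q_n$ a polynomial $Q_{n,1}$ such that each $Q_{n,k}$ is orthogonal on $\Delta_k$ for a measure with $|Q_{n,j}|$ in its denominator. We then depart from the earlier proofs and apply Theorem \ref{varying} to these two polynomials themselves. For the errors $u_{n,k}=\ln|Q_{n,k}/(\Phi_k^n\G_k)|$ this gives
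\[
2u_{n,k}=\bigl(\text{harmonic extension of $u_{n,j}$ from $\Delta_k$ to $\Omega_k$}\bigr)+\text{a constant}+o(1).
\]
By the maximum principle, the larger of the oscillations of $u_{n,1}$ on $\Delta_2$ and of $u_{n,2}$ on $\Delta_1$ is at most half of itself plus $o(1)$. It therefore tends to zero, and the theorem follows.

The factor $\frac12$ is the one that makes Aptekarev's operator $T_{\mathbf w}$ a contraction. Our contribution is to use it as an a priori estimate at finite $n$. Apart from textbook facts on Hardy spaces and logarithmic potentials, the proof relies only on Szeg\H{o}'s extremal theorem \eqref{extremal}.

\section{Strong asymptotics for varying measures}

\subsection{The Szeg\H{o} function}
For real $f\in L^1(\omega)$ and for a weight $w$ with $\ln w\in L^1(\omega)$, define in $\Omega$
\begin{align}
H[f](z)&=\re\Bigl(\sqrt{(z-a)(z-b)}\int\frac{f(x)}{z-x}\,d\omega(x)\Bigr),\notag\\
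\G(w,z)&=\exp\Bigl(\frac{\sqrt{(z-a)(z-b)}}{2}\int\frac{\ln w(x)}{x-z}\,d\omega(x)\Bigr),\label{szegofun}
\end{align}
where the root behaves like $z$ at infinity. The function $\G(w,\cdot)$ is holomorphic and free of zeros in $\Omega$, positive on $\R\setminus\Delta$ and at $\infty$, and multiplicative in $w$. Also
\begin{equation}\label{logG}
2\ln|\G(w,\cdot)|=-H[\ln w].
\end{equation}
If $\sigma\in\mathcal S(\Delta)$ then $\ln(\rho\sigma')\in L^1(\omega)$, because both $\rho\sigma'$ and $\ln\rho$ are in $L^1(\omega)$.

When $\Delta=[-1,1]$, the map $J(\zeta)=(\zeta+\zeta^{-1})/2$ takes the unit disk onto $\Omega$, with $\Psi(J(\zeta))=1/\zeta$. It carries the normalized arc length $m$ on the unit circle $\T$ to $\omega$, and $H[f]\circ J$ is the Poisson integral of $f\circ J$. Hence, for any interval, $H$ solves the Dirichlet problem in $\Omega$. In particular $H[1]=1$, and for continuous $f$
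\begin{equation}\label{maxp}
\min_\Delta f\le H[f]\le\max_\Delta f\quad\text{in }\Omega .
\end{equation}

We use Szeg\H{o}'s extremal theorem in its general form \cite[Chapter IV, Theorem 3.1]{Garnett}. If $d\mu=v\,dm+d\mu_s$ is a finite positive measure on $\T$ with singular part $\mu_s$, then
\begin{equation}\label{extremal}
\inf\Bigl\{\int|s|^2d\mu:\ s\text{ a polynomial},\ s(0)=1\Bigr\}=\exp\int\ln v\,dm .
\end{equation}

\subsection{An identity on the unit circle}
Theorem \ref{varying} is invariant under increasing affine changes of variable, so we take $\Delta=[-1,1]$. Let $\mu$ and $\mu_n$ be the measures on $\T$, invariant under conjugation, which $J$ carries to $h\,d\sigma$ and $h_n\,d\sigma$. Then $d\mu_n/d\mu\to1$ uniformly, and $d\mu=v\,dm+d\mu_s$ with $v=(\pi\rho h\sigma')\circ J$.

Each zero of $W_n$ equals $J(t)$ for a real $t$ with $0<|t|<1$, and $|J(\zeta)-J(t)|=|1-t\zeta|^2/(2|t|)$ on $\T$. So there is a real polynomial $R_n$ of degree $n$, without zeros in the closed disk, such that
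\[
R_n(0)>0,\qquad |R_n|^2=|W_n\circ J|\quad\text{on }\T .
\]
By \eqref{logG}, $R_n(\zeta)=\G(1/|W_n|,J(\zeta))$ in the disk. Put
\[
f_n(\zeta)=\frac{\zeta^n\,l_n(J(\zeta))}{R_n(\zeta)},\qquad
B_n(\zeta)=\frac{\zeta^{2n}R_n(1/\zeta)}{R_n(\zeta)} .
\]
Both functions are holomorphic in the closed disk. We have $f_n(0)>0$ and $\int|f_n|^2d\mu_n=1$, and on $\T$
\begin{equation}\label{sym}
|B_n|=1,\qquad f_n\overline{B_n}=\overline{f_n}.
\end{equation}
Since $B_n$ vanishes to order $n$ at the origin, $\int B_n\varphi\,dm=0$ for every trigonometric polynomial $\varphi$ of degree less than $n$. By density,
\begin{equation}\label{RL}
\lim_n\int B_n\varphi\,dm=0,\qquad\varphi\in L^1(m).
\end{equation}

\begin{lemma}\label{reproduce}
For every real polynomial $s$ of degree less than $n$,
\[
2\re\int f_n\overline s\,d\mu_n=\frac{s(0)}{f_n(0)} .
\]
\end{lemma}

\begin{proof}
The Laurent polynomial
\[
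\zeta^{-n}R_n(\zeta)s(\zeta)+\zeta^{n}R_n(1/\zeta)s(1/\zeta)
\]
is invariant under $\zeta\mapsto1/\zeta$, so it equals $p(J(\zeta))$ for a polynomial $p$ of degree at most $n$. Its coefficient of $\zeta^{-n}$ is $R_n(0)s(0)$, while that of $l_n(J(\zeta))$ is $R_n(0)f_n(0)$. Thus $p-(s(0)/f_n(0))\,l_n$ has degree less than $n$, and orthonormality gives
\[
\frac{s(0)}{f_n(0)}=\int p\,l_n\frac{h_n\,d\sigma}{|W_n|}
=\int2\re\bigl(\zeta^{-n}R_ns\bigr)\frac{l_n\circ J}{|R_n|^2}\,d\mu_n
=2\re\int s\,\overline{f_n}\,d\mu_n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{varying}}
Norms and inner products are those of $L^2(\mu)$. Note that $\|f_n\|\to1$. The function $D(\zeta)=1/\G(\pi\rho h\sigma',J(\zeta))$ is the outer function in $H^2$ with $|D|^2=v$ a.e. on $\T$ and $D(0)>0$. The right side of \eqref{extremal} equals $D(0)^2$.

Choose a Borel set of arc length zero that carries $\mu_s$. Let $E$ be $0$ on this set and $1/D$ on the rest of $\T$. Then $|E|^2d\mu=dm$, and for $f$ holomorphic in the closed disk
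\begin{equation}\label{kernel}
\langle f,E\rangle=\int fD\,dm=f(0)D(0).
\end{equation}

We first find the limit of $\alpha_n:=\langle f_n,E\rangle=f_n(0)D(0)>0$. Fix $\varepsilon>0$. By \eqref{extremal} there is a polynomial $s$ with $s(0)D(0)=1$ and $\|s\|^2\le1+\varepsilon^2$. As $\mu$ is symmetric, we may average $s(\zeta)$ with $\overline{s(\bar\zeta)}$ and assume that $s$ is real. By \eqref{kernel}, $\|s-E\|^2=\|s\|^2-1\le\varepsilon^2$. Lemma \ref{reproduce} gives $1/\alpha_n=2\re\langle f_n,s\rangle+o(1)$, so
\[
\Bigl|\frac1{\alpha_n}-2\alpha_n\Bigr|\le2\,|\langle f_n,s-E\rangle|+o(1)\le2\varepsilon+o(1).
\]
Since $\varepsilon$ is arbitrary, $\alpha_n\to1/\sqrt2$.

Now compare $f_n$ with $E_n=(E+B_n\overline E)/\sqrt2$. By \eqref{RL},
\begin{equation}\label{En}
|E_n|^2d\mu=\bigl(1+\re(B_nD/\overline D)\bigr)\,dm\longrightarrow dm
\end{equation}
in the weak star topology. In particular $\|E_n\|\to1$. By \eqref{sym}, $\langle f_n,B_n\overline E\rangle=\overline{\langle f_n,E\rangle}=\alpha_n$, whence $\langle f_n,E_n\rangle=\sqrt2\,\alpha_n\to1$. Therefore
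\begin{equation}\label{L2}
\|f_n-E_n\|\to0 .
\end{equation}

Both assertions follow from \eqref{L2}. First, $|f_n|^2-|E_n|^2\to0$ in $L^1(\mu)$, so \eqref{En} shows that $|f_n|^2d\mu_n\to dm$. The image of this relation under $J$ is \eqref{weak}. Second, $f_nD-E_nD\to0$ in $L^2(m)$. For $|\xi|<1$, Cauchy's formula and \eqref{RL} then yield
\[
\sqrt2\,f_n(\xi)D(\xi)=\int\frac{1+B_nD/\overline D}{1-\xi\bar\zeta}\,dm(\zeta)+o(1)=1+o(1).
\]
The functions $f_nD$ are bounded in $H^2$, so the convergence is uniform on compact subsets of the disk. With $z=J(\xi)$, the left side is $\sqrt{2\pi}$ times the quotient in \eqref{strong}. \qed

\section{Biorthogonal polynomials and their companions}

From now on $\sigma_k\in\mathcal S(\Delta_k)$, $k=1,2$.

\subsection{Orthogonality relations}
The next lemma is the usual reduction for Nikishin systems; see \cite{GRS} and, for the present setting, \cite[Lemma 2.4]{FLM}. With two measures it takes only a few lines.

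\begin{lemma}\label{companion}
Let $n\ge1$ and $Q_{n,2}=Q_n$. There is a monic polynomial $Q_{n,1}$ of degree $n$, with its zeros in $\Delta_1$, such that $Q_{n,2}$ and $Q_{n,1}$ are the $n$-th monic orthogonal polynomials for the measures
\[
\frac{d\sigma_2}{|Q_{n,1}|}\quad\text{and}\quad\frac{\mathcal H_n\,d\sigma_1}{|Q_{n,2}|},
\qquad\text{where}\quad
\mathcal H_n(x)=\int\frac{Q_{n,2}^2(y)}{|x-y|}\,\frac{d\sigma_2(y)}{|Q_{n,1}(y)|},
\]
respectively. Moreover, $|c_n|=\int Q_{n,1}^2\mathcal H_n\,d\sigma_1/|Q_{n,2}|$.
\end{lemma}

\begin{proof}
By \eqref{biort}, the function $A_n(x)=\int Q_{n,2}(y)(x-y)^{-1}d\sigma_2(y)$ satisfies
\begin{equation}\label{Aorth}
\int pA_n\,d\sigma_1=0,\qquad\deg p<n .
\end{equation}
It has at least $n$ distinct zeros $x_1,\dots,x_n$ in $\Delta_1$. Otherwise some $p$ of degree less than $n$ would make $pA_n$ positive on $\Delta_1$ outside a finite set, contrary to \eqref{Aorth}. Put $Q_{n,1}(x)=\prod_i(x-x_i)$.

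If $\deg p<n$, then $p(y)/Q_{n,1}(y)$ is a linear combination of the fractions $1/(x_i-y)$. Since $A_n(x_i)=0$, we get
\begin{equation}\label{Qorth}
\int p\,Q_{n,2}\,\frac{d\sigma_2}{Q_{n,1}}=0,\qquad\deg p<n .
\end{equation}
As $Q_{n,1}$ has constant sign on $\Delta_2$, this is the claim about $Q_{n,2}$. In particular the zeros of $Q_{n,2}$ lie in $\Delta_2$.

For $x\in\Delta_1$, take $p(y)=\bigl(Q_{n,2}(x)Q_{n,1}(y)-Q_{n,1}(x)Q_{n,2}(y)\bigr)/(x-y)$ in \eqref{Qorth}. The result is
\[
Q_{n,2}(x)A_n(x)=Q_{n,1}(x)\int\frac{Q_{n,2}^2(y)}{x-y}\,\frac{d\sigma_2(y)}{Q_{n,1}(y)} .
\]
So $A_n=\pm Q_{n,1}\mathcal H_n/|Q_{n,2}|$ on $\Delta_1$, with a sign independent of $x$, and \eqref{Aorth} becomes the claim about $Q_{n,1}$. Finally, $c_n=\int P_nA_n\,d\sigma_1=\int Q_{n,1}A_n\,d\sigma_1$ by \eqref{Aorth}.
\end{proof}

\subsection{Normalization}
Let $\kappa_{n,2}>0$ be such that $\kappa_{n,2}Q_{n,2}$ is orthonormal for $d\sigma_2/|Q_{n,1}|$. Put $h_n=\kappa_{n,2}^2\mathcal H_n$, and let $\kappa_{n,1}>0$ be such that $\kappa_{n,1}Q_{n,1}$ is orthonormal for $h_n\,d\sigma_1/|Q_{n,2}|$.

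Theorem \ref{varying} applies on $\Delta_2$, with $W_n=Q_{n,1}$ and the constant function $1$ in place of $h_n$. By \eqref{weak},
\[
\lim_nh_n(x)=\int\frac{d\omega_2(y)}{|x-y|}=\frac1{\rho_2(x)},\qquad x\in\Delta_1 .
\]
The convergence is uniform, since the $h_n$ have the common Lipschitz constant $\dist(\Delta_1,\Delta_2)^{-2}$ on $\Delta_1$. Hence Theorem \ref{varying} also applies on $\Delta_1$, with $W_n=Q_{n,2}$ and $h=1/\rho_2$.

Write $(w_1,w_2)=\mathbf w_Q$ as in \eqref{weights}. Taking logarithms of moduli in \eqref{strong} and using \eqref{logG}, we obtain for $k=1,2$
\begin{equation}\label{I}
2\ln\Bigl|\frac{Q_{n,k}}{\Psi_k^n}\Bigr|=H_k\bigl[\ln|Q_{n,j}|\bigr]-H_k[\ln w_k]-\ln(2\pi\kappa_{n,k}^2)+o(1),
\end{equation}
uniformly on compact subsets of $\Omega_k$.

\subsection{The comparison functions}\label{sec:comp}
Problem \eqref{equil} is classical \cite[Chapter 5]{NS}. To see that it has exactly one solution, let $\mathcal B_k$ denote balayage onto $\Delta_k$. Then \eqref{equil} reads $\lambda_k=\frac12(\omega_k+\mathcal B_k\lambda_j)$, $k=1,2$, and the right side is a contraction in total variation on pairs of probability measures.

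The function $\Phi_k$ is holomorphic and free of zeros in $\C\setminus\Delta_k$, with $\ln|\Phi_k|=-V_{\lambda_k}$ and $\Phi_k(z)=z+O(1)$ at infinity. By \eqref{equil}, the restriction of $V_{\lambda_k}$ to $\Delta_k$ is continuous. So $V_{\lambda_k}$ is continuous in $\C$, by the continuity principle \cite[Theorem 3.1.3]{Ransford}. Thus $2\ln|\Phi_k/\Psi_k|$ is harmonic in $\Omega_k$ and continuous up to $\Delta_k$, where it equals $\ln|\Phi_j|-2\gamma_k$. It follows that
\begin{equation}\label{II}
2\ln\Bigl|\frac{\Phi_k}{\Psi_k}\Bigr|=H_k\bigl[\ln|\Phi_j|\bigr]-2\gamma_k\quad\text{in }\Omega_k .
\end{equation}

\subsection{The operator $T_{\mathbf w}$}\label{sec:T}
Consider pairs $(g_1,g_2)$ with $g_k$ positive and continuous on $\Delta_j$. They form a complete metric space for the distance $\max_k\max_{\Delta_j}|\ln(g_k/\tilde g_k)|$. Following \cite{Apt,GL1}, put
\[
T_{\mathbf w}(g_1,g_2)=\bigl(\G(w_1/g_2,\cdot),\ \G(w_2/g_1,\cdot)\bigr),
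\]
where the Szeg\H{o} functions are taken on $\Delta_1$ and $\Delta_2$, respectively. By \eqref{logG} and \eqref{maxp}, $T_{\mathbf w}$ reduces distances by at least one half, so it has a unique fixed point $(\G_1,\G_2)$. Each $\G_k$ is a Szeg\H{o} function in $\Omega_k$, and by \eqref{logG}
\begin{equation}\label{III}
2\ln|\G_k|=H_k[\ln\G_j]-H_k[\ln w_k]\quad\text{in }\Omega_k .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Take $\mathbf w=\mathbf w_Q$ and set
\[
F_{n,k}=\frac{Q_{n,k}}{\Phi_k^n\,\G_k},\qquad u_{n,k}=\ln|F_{n,k}| .
\]
The function $F_{n,k}$ is holomorphic and free of zeros in $\Omega_k$, and $F_{n,k}(\infty)=1/\G_k(\infty)$. Subtract from \eqref{I} the identity \eqref{III} and $n$ times the identity \eqref{II}. This leaves
\begin{equation}\label{key}
2u_{n,k}=H_k[u_{n,j}]-\ln\bigl(2\pi\kappa_{n,k}^2e^{-2n\gamma_k}\bigr)+o(1),
\end{equation}
uniformly on compact subsets of $\Omega_k$.

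Write $\osc_Ku=\max_Ku-\min_Ku$, and put
\[
M_n=\max\bigl\{\osc_{\Delta_2}u_{n,1},\ \osc_{\Delta_1}u_{n,2}\bigr\}.
\]
This number is finite for each $n$. The middle term on the right of \eqref{key} is a constant, so \eqref{maxp} gives, for every compact $K\subset\Omega_k$,
\begin{equation}\label{osc}
2\osc_Ku_{n,k}\le M_n+o(1).
\end{equation}
The choice $K=\Delta_j$, for $k=1,2$, yields $2M_n\le M_n+o(1)$. Hence $M_n\to0$.

Now use \eqref{osc} for compact sets $K$ that contain $\infty$. It shows that $|F_{n,k}/F_{n,k}(\infty)|\to1$ uniformly on compact subsets of $\Omega_k$. The functions $F_{n,k}/F_{n,k}(\infty)$ therefore form a normal family. Any limit function has modulus $1$ and takes the value $1$ at infinity, so it is identically $1$. We have proved that
\begin{equation}\label{both}
\lim_n\frac{Q_{n,k}(z)}{\Phi_k^n(z)}=\frac{\G_k(z)}{\G_k(\infty)},\qquad k=1,2,
\end{equation}
uniformly on compact subsets of $\Omega_k$. The case $k=2$ is the assertion about $Q_n$.

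Interchanging $\sigma_1$ and $\sigma_2$ changes only the sign of the kernel in \eqref{biort}. So it interchanges $P_n$ and $Q_n$. It also interchanges $\Phi_1$ and $\Phi_2$, and turns $\mathbf w_Q$ into $\mathbf w_P$ with its components in reverse order. The assertion about $P_n$ follows. \qed

\subsection{Asymptotics of the normalizing constants}
The constants, which the oscillation allowed us to ignore, can now be read off.

\begin{corollary}
Under the hypotheses of Theorem \ref{main},
\[
\lim_n\kappa_{n,k}\,e^{-n\gamma_k}=\frac{\G_k(\infty)}{\sqrt{2\pi\,\G_j(\infty)}},\qquad
\lim_n|c_n|\,e^{2n(\gamma_1+\gamma_2)}=\frac{4\pi^2}{\G_1(\infty)\,\G_2(\infty)} .
\]
\end{corollary}

\begin{proof}
By \eqref{both}, $u_{n,k}\to-\ln\G_k(\infty)$ uniformly on compact subsets of $\Omega_k$. Inserting this in \eqref{key} gives the first limit. The second follows because $|c_n|=(\kappa_{n,1}\kappa_{n,2})^{-2}$ by Lemma \ref{companion}.
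\end{proof}

In the February 2021 version of \cite{GL1} the first limit appears without the factor $\G_j(\infty)^{-1/2}$. The factor is needed: replacing $\sigma_2$ by $t\sigma_2$ leaves $\kappa_{n,1}$ unchanged, but multiplies $\G_1$ by $t^{-1/3}$ and $\G_2$ by $t^{-2/3}$. This has no bearing on Theorem \ref{main}.

\end{document}
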